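\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
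\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the local structure theorem]{A short proof of the
\'etale local structure theorem for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Hall and Rydh that, over any
base, an algebraic stack with affine stabilizers has an \'etale chart
$[\Spec A/\GL_n]$ at a point whose stabilizer is linearly reductive. Like the
original proof, ours uses Tannaka duality and Artin approximation. It does not
use the effectivity theorem for adic sequences, deformations of group schemes,
equivariant Artin algebraization, or the finiteness of quasi-finite subgroups
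of inertia. Their places are taken by the group of monomial matrices,
Nakayama's lemma and a trace identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main result of \cite{AHR26}, the local
structure theorem for algebraic stacks over an arbitrary base
(Theorem~\ref{T:main}). We prove the theorem in full. The base need not be
noetherian or of equal characteristic, the diagonal need not be separated, the
residual gerbe need not be neutral, and the assertions on representability are
included. The two main external inputs are Tannaka duality and Artin
approximation, both of which the original proof also uses. No result of
\cite{AHR20} or \cite{AHR26} is assumed.

\subsection{The local structure theorem}
When $h_0$ is the identity, the following theorem provides an \'etale
neighborhood of $x$ that is a quotient stack and has the same residual gerbe.

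\begin{theorem}[Local structure {\cite[Thm.~1.1]{AHR26}}]\label{T:main}
Let $\cX$ be an algebraic stack with affine stabilizers, quasi-separated and
locally of finite presentation over a quasi-separated algebraic space $S$.
Suppose that $x\in|\cX|$ lies over $s\in|S|$ and that $\kappa(x)/\kappa(s)$ is
finite. Let $\cW_0$ be a gerbe over a field, with linearly reductive
stabilizer, and let $h_0\colon\cW_0\to\cG_x$ be a smooth (resp.\ \'etale)
morphism to the residual gerbe at $x$. Then $h_0$ fits into a cartesian square
\[
\xymatrix{
\cW_0\ar[r]^{h_0}\ar[d] & \cG_x\ar[d]\\
\cW\ar[r]^{h} & \cX
}
\]
in which $\cW=[\Spec A/\GL_n]$, the morphism $h$ is smooth (resp.\ \'etale),
and $\cW_0$ is the residual gerbe of a point $w\in|\cW|$ that is closed in the
fiber $\cW_s$. If $h_0$ is representable and the diagonal of $\cX$ is separated
(resp.\ affine), then $h$ may be chosen representable (resp.\ affine).
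\end{theorem}

\begin{remark}[Known results]
The case of finite inertia, with $h_0$ an isomorphism, is due to Abramovich,
Olsson and Vistoli \cite[Thm.~3.2]{AOV08}. Alper, Hall and Rydh treated stacks
over an algebraically closed field in \cite{AHR20}, leaving open the assertion
on separated diagonals, and the general case in \cite{AHR26}. With
Halpern-Leistner they passed from points to closed substacks in \cite{AHHR24},
which builds on \cite{AHR26}.
\end{remark}

We keep the outline introduced in \cite{AHR20,AHR26}:
\begin{enumerate}
\item Deform $h_0$ to smooth morphisms $\cW_i\to\cX_i$, where the $\cX_i$ are
the infinitesimal neighborhoods of $\cG_x$.
\item Realize the $\cW_i$ inside a coherently complete stack $\widehat{\cW}$,
which then maps to $\cX$ by Tannaka duality.
\item Replace $\widehat{\cW}$ by a stack $\cW$ that is smooth over $\cX$.
\item If the diagonal is separated, shrink $\cW$ to make $\cW\to\cX$
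representable.
\end{enumerate}
For step (1) we only need to lift smooth algebras. The bulk of the original
proof lies in steps (2)--(4), and we simplify each of them.

\subsection{Effectivity}
In \cite{AHR26}, step (2) follows from an effectivity theorem for adic
sequences. Even in the case needed here, its proof requires three things: that
$\varprojlim\Gamma(\cW_i,\oh)$ is noetherian, a theorem on formal functions,
and, in positive residue characteristic, the lifting of a linearly reductive
group scheme to this limit ring \cite[\S\S4.1--4.6]{AHR26}.

We use a group that needs no lifting. In positive residue characteristic it is
the group of monomial $n\times n$ matrices over $\ZZ$ (Lemma~\ref{L:group}).
This group is usually not linearly reductive, but taking invariants becomes
exact after one invariant function is inverted. All the $\cW_i$ then embed in
one cohomologically affine stack of finite type over the base
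(Lemma~\ref{L:embedding}), and it only remains to complete it.

The choice of group is close to the ``nicely presented'' morphisms of
\cite[\S2]{HR15} and to the Weil restriction in \cite[\S2.2]{AHR26}. The way we
embed the $\cW_i$ follows \cite[\S4.3]{AHR26}, and our proof of completeness
(Proposition~\ref{P:complete}) is essentially the one given over a field in
\cite[Thm.~1.3]{AHR20}.

\subsection{Algebraization}
In \cite{AHR20,AHR26}, step (3) uses the equivariant Artin algebraization
theorem of \cite[App.~A]{AHR20}. Following Conrad and de Jong \cite{CJ02}, one
approximates the equations of $\widehat{\cW}$ together with their relations,
and controls Artin--Rees constants, so as to preserve the whole associated
graded ring. The same method is used in \cite{AHHR24}.

We also approximate the ideal $I$ of $\widehat{\cW}$, but we preserve only the
single inclusion $I\cap\fm^{c+1}\subseteq\fm I$. This is visible modulo
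$\fm^{c+1}$, so Artin approximation preserves it automatically. Nakayama's
lemma then shows that the approximation is already smooth over $\cX$
(Lemma~\ref{L:rigidity} and Proposition~\ref{P:algebraization}).

\subsection{Representability}
In \cite[\S5.3]{AHR26}, step (4) is deduced from the finiteness of closed
quasi-finite subgroups of the inertia. That rests on results of \cite{AHH23}
about extending automorphisms over discrete valuation rings. We instead write
the function $1$ as a trace and look at eigenvalues
(Proposition~\ref{P:representable}). To our knowledge, this argument and the
one for step (3) are new, also over an algebraically closed field.

\subsection{Overview}
Section~\ref{S:deform} constructs the $\cW_i$ and embeds them.
Sections~\ref{S:complete} and~\ref{S:algebraization} carry out steps (2) and
(3). Section~\ref{S:local} contains step (4) and the proof of
Theorem~\ref{T:main}.

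\subsection{Conventions on group actions}\label{SS:conventions}
Diagonals are taken over $\ZZ$, and representable means representable by
algebraic spaces. Let $T\subseteq\GL_n$ be the diagonal torus over $\ZZ$ and
let $\Sigma_n$ be the symmetric group. The letter $G$ always denotes either
$\GL_n$ or the group $T\rtimes\Sigma_n$ of monomial matrices. A \emph{lattice}
is a $G$-module that is free of finite rank over $\ZZ$. Any finite subset of a
$G$-module lies in the image of an equivariant map from a lattice
\cite[Props.~2 and~3]{Ser68}.

If $G$ acts on a ring $B$, we identify quasi-coherent sheaves on $[\Spec B/G]$
with equivariant $B$-modules. We call the action \emph{good} if $N\mapsto N^G$
is exact on these modules, that is, if $[\Spec B/G]$ is cohomologically affine.
A good action has the following properties.
\begin{enumerate}
\item[(G1)] The action on every equivariant $B$-algebra is good.
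\item[(G2)] For a lattice $M$, the equivariant module $B\otimes M$ is a
projective object, since maps from it to $N$ are the elements of
$(M^\vee\otimes N)^G$. Every finitely generated equivariant module is a
quotient of some $B\otimes M$.
\item[(G3)] If $J$ and $\fm$ are invariant ideals with $J+\fm=B$, then $J$
contains an element $b\in 1+\fm^G$. Indeed, $J^G\oplus\fm^G\to B^G$ is
surjective.
\end{enumerate}
By (G3), every open neighborhood of $V(\fm)$ in $[\Spec B/G]$ contains one of
the form $[\Spec B_b/G]$ with $b\in 1+\fm^G$. We refer to replacing $B$ by
$B_b$ as \emph{shrinking}. It does not change the rings $B/\fm^{i+1}$.

\subsection{Recollection of the results used}

\begin{theorem}[Tannaka duality {\cite[Thm.~1.1]{HR19}}]\label{T:tannaka}
Let $\cX$ be a noetherian algebraic stack with affine stabilizers and let $\cT$
be an algebraic stack with a smooth presentation by an excellent scheme. Then
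$f\mapsto f^*$ is an equivalence from $\Hom(\cT,\cX)$ to the groupoid of right
exact tensor functors $\Coh(\cX)\to\Coh(\cT)$.
\end{theorem}

\begin{theorem}[Artin approximation {\cite[Thm.~1.12]{Art69}}]\label{T:artin}
Let $R$ be essentially of finite type over $\ZZ$ and let $\widehat R$ be its
completion at a maximal ideal $\fn$. Let $\Phi$ be a functor from $R$-algebras
to sets that commutes with filtered colimits. Given
$\widehat\xi\in\Phi(\widehat R)$ and $c\geq 0$, there are an \'etale
$R$-algebra $R'$ with $R'/\fn R'=R/\fn$ and an element of $\Phi(R')$ with the
same image as $\widehat\xi$ in $\Phi(R/\fn^{c+1})$.
\end{theorem}

We also use standard limit methods \cite[App.~B]{Ryd15} and three further
facts, all of which enter the original proof as well.
\begin{enumerate}
\item[(F1)] Over a field of positive characteristic, the identity component of
a linearly reductive group scheme is of multiplicative type (Nagata's theorem,
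\cite[IV, \S3, Thm.~3.6]{DG70}).
\item[(F2)] If a stack of finite presentation over a filtered colimit of rings
has affine stabilizers, then so do its models at all sufficiently large stages
\cite[Thm.~2.8]{HR15}.
\item[(F3)] An algebraic space of the form $[\Spec B/\GL_n]$ is an affine
scheme \cite[Thms.~4.3.1 and~9.7.5]{Alp14}.
\end{enumerate}

\section{Deformation and embedding}\label{S:deform}

In this section we deform $h_0$ and embed all the deformations in one quotient
stack. Until the end of Section~\ref{S:algebraization} we work in the following
situation, to which Theorem~\ref{T:main} will be reduced.

\begin{setup}\label{Setup}
Let $\Lambda$ be a local ring essentially of finite type over $\ZZ$. Let $\cX$
be an algebraic stack of finite presentation over $S=\Spec\Lambda$, with affine
stabilizers, and let $x$ be a closed point of $\cX$ over the closed point of
$S$. Let $\cI$ be the ideal of $\cG_x$ and put $\cX_i=V(\cI^{i+1})$. Finally,
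let $h_0\colon\cW_0\to\cX_0$ be a smooth morphism, where $\cW_0$ is a gerbe
over a field $K$ with linearly reductive stabilizer.
\end{setup}

Over $\overline K$, the cohomology of a quasi-coherent sheaf $\cF$ on $\cW_0$
is the cohomology of a representation of the stabilizer. By flat base change,
\begin{equation}\label{E:vanishing}
H^q(\cW_0,\cF)=0\qquad\text{for all }q>0.
\end{equation}

\subsection{The choice of group}

\begin{lemma}[Presentation of the gerbe]\label{L:group}
There is a presentation $\cW_0=[\Spec A_0/G]$, where $G=\GL_n$ if $K$ has
characteristic zero and $G=T\rtimes\Sigma_n$ otherwise.
\end{lemma}

\begin{proof}
A gerbe is smooth over its base, so $\cW_0\otimes_KL=BH$ for a finite separable
extension $L/K$ and a linearly reductive group scheme $H$ over $L$. It suffices
to find a $G$-torsor $W_0\to\cW_0$ such that the induced homomorphism
$H_{\overline K}\to G_{\overline K}$ has trivial kernel. Indeed, $W_0$ is then
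an algebraic space of finite type over $K$. It is affine over $\cW_0$, so it is
an affine scheme by \eqref{E:vanishing} and Serre's criterion.

In characteristic zero, push a faithful representation of $H$ forward along the
finite \'etale morphism $BH\to\cW_0$ and take the frame bundle.

In positive characteristic, (F1) allows us to enlarge $L$ so that $H^0$ is
diagonalizable. Choose characters $\chi_1,\dots,\chi_r$ of $H^0$, with
$r\geq1$, whose kernels have trivial intersection. Consider the finite \'etale
cover $\coprod_{j=1}^rBH^0\to\cW_0$, of degree $n$ say, together with the line
bundle given by $\chi_j$ on the $j$th copy. Locally on $\cW_0$, this pair is
isomorphic to the split cover with the trivial line bundle, whose automorphism
group is $T\rtimes\Sigma_n$. It therefore defines a $G$-torsor. The kernel of
$H_{\overline K}\to G_{\overline K}$ acts trivially on the fiber of the cover,
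so it lies in $H^0$. It acts trivially on the line bundle, so it lies in the
kernel of every $\chi_j$. Hence it is trivial.
\end{proof}

We fix this presentation from now on.

\subsection{Infinitesimal neighborhoods}

\begin{lemma}[Deformation]\label{L:deform}
There are finitely generated $\Lambda$-algebras $A_i$ with $G$-action and
smooth $S$-morphisms $h_i\colon\cW_i=[\Spec A_i/G]\to\cX_i$ such that
$\cW_i=\cW_{i+1}\times_{\cX_{i+1}}\cX_i$, compatibly with the maps to $BG$.
\end{lemma}

\begin{proof}
Put $\cY_i=\cX_i\times BG$. The morphism $\Spec A_0\to\cX_0$ is smooth, and it
is affine because the gerbe $\cX_0$ has affine diagonal. By descent,
$g_0\colon\cW_0\to\cY_0$ is smooth and affine.

Suppose that $g_0$ has been lifted to a smooth affine morphism
$g_i\colon\cW_i\to\cY_i$. On an affine chart, $g_i$ is given by a smooth
algebra. A smooth algebra lifts along a square-zero extension, any two lifts
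are isomorphic, and the automorphisms of a lift are given by derivations. The
local lifts of $g_i$ to $\cY_{i+1}$ therefore form a gerbe, banded by the
push-forward of
\[
\cF=\Omega_{g_0}^\vee\otimes h_0^*(\cI^{i+1}/\cI^{i+2})
\]
along the affine morphism $\cW_0\to\cY_{i+1}$. Its class lies in
$H^2(\cW_0,\cF)=0$, so a global lift $g_{i+1}$ exists. The total space of the
resulting $G$-torsor on $\cW_{i+1}$ is a nilpotent thickening of $\Spec A_0$,
and hence an affine scheme \cite[Cor.~8.2]{Ryd15}.
\end{proof}

\begin{lemma}[Embedding]\label{L:embedding}
There are a $\Lambda$-algebra $P=\Lambda[t_1,\dots,t_d][1/u]$ with a good
$G$-action and compatible equivariant surjections $P\to A_i$ such that
\begin{enumerate}
\item $P^G$ is finitely generated over $\Lambda$; and
\item if $\fm=\ker(P\to A_0)$, then $A_i=A_j/\fm^{i+1}A_j$ for all $i\leq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a lattice $M$ and an equivariant map $M\to A_1$ whose image generates
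the $\Lambda$-algebra $A_1$. The kernel of $A_{i+1}\to A_i$ is an equivariant
$A_0$-module, so by \eqref{E:vanishing} this map lifts successively to
equivariant maps $M\to A_i$. We obtain compatible homomorphisms from
$\Lambda[t]:=\Lambda\otimes\Sym M$ to the $A_i$.

Let $j\geq1$ and $\fa=\ker(A_j\to A_0)$, so that $A_i=A_j/\fa^{i+1}$ for
$i\leq j$. Since $\Lambda[t]$ surjects onto $A_j/\fa^2$, the ideal
$\fm=\ker(\Lambda[t]\to A_0)$ surjects onto $\fa/\fa^2$. Hence $\fm^i$ surjects
onto $\fa^i/\fa^{i+1}$ for every $i\geq 0$. As $\fa$ is nilpotent, both
$\Lambda[t]\to A_j$ and $\fm\to\fa$ are surjective. This gives (2).

If $K$ has characteristic zero, then $\Lambda$ is a $\QQ$-algebra, so the
action is good and we take $u=1$.

Otherwise $[\Spec A_0/T]\to\cW_0$ is a $\Sigma_n$-torsor. Its trace map is a
surjection of sheaves, so \eqref{E:vanishing} provides $a_0\in A_0^T$ with
$\sum_{\sigma\in\Sigma_n}\sigma(a_0)=1$. Lift $a_0$ to $a\in\Lambda[t]^T$ and
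put $u=\sum_\sigma\sigma(a)$. Then $u$ is $G$-invariant and maps to a unit in
each $A_i$, so the surjections extend to $P=\Lambda[t][1/u]$ and (2) persists.
For an equivariant $P$-module $N$, the map
\[
N^T\to N^G,\qquad z\mapsto u^{-1}\sum_\sigma\sigma(az),
\]
is a functorial retraction. Thus $(-)^G$ is a direct summand of the exact
functor $(-)^T$, and the action is good.

Finally, $\Lambda[t]^G$ is finitely generated, by Hilbert's theorem for $T$ or
for $\GL_n$ in characteristic zero, followed by Noether's theorem for
$\Sigma_n$. This gives (1).
\end{proof}

\section{Coherent completeness and effectivity}\label{S:complete}

In this section we assemble the $h_i$ into one morphism
(Corollary~\ref{C:effective}). We begin by adapting \cite[Thm.~1.3]{AHR20} to
good actions.

\begin{proposition}[Coherent completeness]\label{P:complete}
Let $B$ be a noetherian ring with a good $G$-action and an invariant ideal
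$\fm$. Assume that $B^G$ is a complete noetherian local ring with maximal ideal
$\fn=\fm^G$.
\begin{enumerate}
\item Let $F$ be a finitely generated equivariant $B$-module, with equivariant
submodules $F_i$ such that $F_i=F_{i+1}+\fm^{i+1}F$ for $i\geq0$. Then there is
an equivariant submodule $F_\infty$ with $F_i=F_\infty+\fm^{i+1}F$ for all $i$.
\item The functor
$\Coh([\Spec B/G])\to\varprojlim_i\Coh([\Spec(B/\fm^{i+1})/G])$ is an
equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that every finitely generated equivariant module $N$ satisfies
\begin{equation}\label{E:formal}
N^G=\varprojlim_i\,(N/\fm^{i+1}N)^G.
\end{equation}
Exactness of invariants gives $(BL)^G=L$ for each $B^G$-submodule
$L\subseteq N^G$. Hence $N^G$ is a noetherian $B^G$-module, so it is
$\fn$-adically complete and its submodules are closed. Put
$L_i=(\fm^{i+1}N)^G$. If $z\in\bigcap L_i$, then the annihilator of $z$ is an
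invariant ideal, comaximal with $\fm$ by Krull's intersection theorem. By (G3)
it contains a unit. Thus $\bigcap L_i=0$.

We now use Chevalley's argument. For each $j$, the images of the $L_i$ in the
artinian module $N^G/\fn^jN^G$ stabilize. The stable images form a surjective
system whose limit lies in $\bigcap L_i=0$, so they vanish. In other words,
$L_i\subseteq\fn^jN^G$ for $i\gg j$. Since also $\fn^{i+1}N^G\subseteq L_i$, we
get $N^G=\varprojlim N^G/L_i$, which is \eqref{E:formal}.

Applying \eqref{E:formal} to $M^\vee\otimes N$ shows that the functor in (2) is
bijective on maps out of $B\otimes M$, for every lattice $M$. Every coherent
sheaf has a presentation by such modules, so the functor is fully faithful.

For (1), fix $i$ and choose a surjection $B\otimes M\to F_i/\fm^{i+1}F$. By
(G2) it lifts to compatible maps $B\otimes M\to F_j/\fm^{j+1}F$ for $j\geq i$.
By full faithfulness these come from a map $B\otimes M\to F$. Its image $E_i$
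lies in every $F_j$ and satisfies $E_i+\fm^{i+1}F=F_i$. We take
$F_\infty=\sum_iE_i$.

For essential surjectivity, let $(N_i)$ be a compatible system. By (G2), a
surjection $F=B\otimes M\to N_0$ lifts to compatible maps $F\to N_i$, which are
surjective by Nakayama's lemma. Apply (1) to their kernels. Then $F/F_\infty$
induces the system $(N_i)$.
\end{proof}

We return to the ring $P$ and the ideal $\fm$ of Lemma~\ref{L:embedding}. Put
$R=P^G$ and $\fn=\fm^G$. The ideal $\fn$ is maximal, because $R/\fn=A_0^G=K$.
Let $\widehat R$ be the $\fn$-adic completion of $R$ and put
\[
\widetilde P=P\otimes_R\widehat R.
\]
This ring is finitely generated over $\widehat R$, hence excellent. By flatness,
$\widetilde P^G=\widehat R$ and $(\fm\widetilde P)^G=\fn\widehat R$. Since
$\fn\subseteq\fm$, we have $\widetilde P/\fm^{i+1}\widetilde P=P/\fm^{i+1}$.

\begin{corollary}[Effectivity]\label{C:effective}
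There are an invariant ideal $I\subseteq\widetilde P$ with
$\widetilde P/(I+\fm^{i+1}\widetilde P)=A_i$ for all $i$, and an $S$-morphism
\[
\widehat h\colon\widehat\cW:=[\Spec(\widetilde P/I)/G]\to\cX
\]
whose restriction to each $\cW_i$ is isomorphic to $h_i$.
\end{corollary}

\begin{proof}
Proposition~\ref{P:complete}(1), applied to the kernels of
$\widetilde P\to A_i$, gives $I$. The ring $\widetilde P/I$ again satisfies the
hypotheses of that proposition, so
$\Coh(\widehat\cW)=\varprojlim\Coh(\cW_i)$. Tensor products and cokernels in
this limit are computed termwise. Hence $\cF\mapsto(h_i^*\cF)_i$ is a right
exact tensor functor $\Coh(\cX)\to\Coh(\widehat\cW)$. By
Theorem~\ref{T:tannaka} it comes from a morphism $\widehat h$, and
$\widehat h|_{\cW_i}\cong h_i$. This is a morphism over the affine scheme $S$,
because $\Gamma(\widehat\cW,\oh)=\varprojlim\Gamma(\cW_i,\oh)$.
\end{proof}

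\section{Algebraization}\label{S:algebraization}

In this section we replace $\widehat h$ by a smooth morphism. The following
lemma takes the place of equivariant Artin algebraization. It does not involve
the group action.

\begin{lemma}[Rigidity]\label{L:rigidity}
Let $1\leq c\leq i$ and $Q=P/\fm^{i+1}$. Let $J,J'\subseteq Q$ be ideals such
that
\[
J+\fm^{c+1}Q=J'+\fm^{c+1}Q\qquad\text{and}\qquad
J'\cap\fm^{c+1}Q\subseteq\fm J'.
\]
Then every $\Lambda$-algebra homomorphism $\varphi\colon Q/J\to Q/J'$ that
reduces to the identity modulo $\fm^{c+1}$ is an isomorphism.
\end{lemma}

\begin{proof}
Lift each $\varphi(t_k)$ to an element $\psi(t_k)\in t_k+\fm^{c+1}Q$. As
$\fm Q$ is nilpotent, $\psi(u)$ is a unit, and we obtain a homomorphism
$\psi\colon P\to Q$ congruent to the projection modulo $\fm^{c+1}$. It maps
$\fm$ into $\fm Q$, so it induces an endomorphism $\psi$ of $Q$ that lifts
$\varphi$. Since $c\geq1$, this endomorphism is the identity on every
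$\fm^jQ/\fm^{j+1}Q$, and so it is an automorphism.

We have $\psi(J)\subseteq J'$, and these two ideals agree modulo $\fm^{c+1}$.
Therefore
\[
J'=\psi(J)+(J'\cap\fm^{c+1}Q)\subseteq\psi(J)+\fm J'.
\]
By Nakayama's lemma $J'=\psi(J)$, so $\varphi$ is an isomorphism.
\end{proof}

\begin{proposition}[Algebraization]\label{P:algebraization}
In Setup~\ref{Setup}, there are a finitely generated $\Lambda$-algebra $A$ with
a good $G$-action and a smooth $S$-morphism $h\colon[\Spec A/G]\to\cX$ whose
base change to $\cG_x$ is $h_0$.
\end{proposition}

\begin{proof}
Let $I$ and $\widehat h$ be as in Corollary~\ref{C:effective}. By the
Artin--Rees lemma there is a $c\geq1$ with
$I\cap\fm^{c+1}\widetilde P\subseteq\fm I$. Equivalently, the following holds
for $E=I$ and the inclusion $f\colon E\to\widetilde P$:
\begin{equation}\label{E:minimal}
\ker\bigl(f\colon E/\fm^{c+1}E\to P/\fm^{c+1}\bigr)\subseteq\fm E/\fm^{c+1}E.
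\end{equation}

For an $R$-algebra $B$, let $\Phi(B)$ be the set of isomorphism classes of
triples $(E,f,\xi)$ consisting of a finitely presented equivariant
$P\otimes_RB$-module $E$, an equivariant linear map $f\colon E\to P\otimes_RB$,
and an $S$-morphism $\xi\colon[\Spec(\coker f)/G]\to\cX$. The functor $\Phi$
commutes with filtered colimits, because $\cX$ is of finite presentation over
$S$. Apply Theorem~\ref{T:artin} to the triple
$(I,I\hookrightarrow\widetilde P,\widehat h)\in\Phi(\widehat R)$. We obtain an
\'etale $R$-algebra $R'$ with $R'/\fn R'=R/\fn$, and a triple
$(E',f',h)\in\Phi(R')$ that is isomorphic to the given one modulo $\fn^{c+1}$,
hence modulo $\fm^{c+1}$. Put
\[
P'=P\otimes_RR',\qquad I'=f'(E'),\qquad A=P'/I'.
\]
Note that $P'/\fm^{i+1}P'=P/\fm^{i+1}$ for all $i$. We have:
\begin{enumerate}
\item[(a)] $A/\fm^{c+1}A=A_c$ as quotients of $P$, and $h$ restricts to $h_c$.
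\item[(b)] $I'\cap\fm^{c+1}P'\subseteq\fm I'$.
\end{enumerate}
To see (b), note that \eqref{E:minimal} depends only on $(E,f)$ modulo
$\fm^{c+1}$, so it holds for $(E',f')$. Thus $f'(e)\in\fm^{c+1}P'$ implies
$e\in\fm E'$, and hence $f'(e)\in\fm I'$.

Let $\fa\subseteq A$ be the ideal of the preimage of $\cG_x$. By (a) we have
$\fa+\fm^2A=\fm A$. After shrinking $A$, which does not change the rings
$A'_i:=A/\fm^{i+1}A$, Nakayama's lemma gives $\fa=\fm A$. Then the base change
of $h$ to $\cG_x$ is $h_0$, and $\Spec A'_i=\Spec A\times_\cX\cX_i$.

Let $i\geq c$. The morphism $\Spec A_i\to\cX_i$ is smooth, so by (a) and the
infinitesimal lifting property there is a dashed arrow in the diagram
\[
\xymatrix{
\Spec A_c\ar[r]\ar[d] & \Spec A_i\ar[d]\\
\Spec A'_i\ar[r]\ar@{-->}[ur] & \cX_i.
}
\]
It corresponds to a $\Lambda$-algebra homomorphism $A_i\to A'_i$ that is the
identity modulo $\fm^{c+1}$. By (a) and (b), the images of $I$ and $I'$ in
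$P/\fm^{i+1}$ satisfy the hypotheses of Lemma~\ref{L:rigidity}. So the dashed
arrow is an isomorphism, and $\Spec A'_i\to\cX_i$ is smooth.

This holds for all $i\geq c$. By the local criterion for flatness,
$\Spec A\to\cX$ is flat at the points of $V(\fm A)$, and hence smooth there.
After shrinking once more, $h$ is smooth.
\end{proof}

\section{Representability and the local structure theorem}\label{S:local}

In this section we show that representability spreads from a closed substack to
a neighborhood, and then prove Theorem~\ref{T:main}.

\subsection{Representability via traces}

\begin{proposition}[Representability]\label{P:representable}
Let $A$ be a noetherian ring with a good $G$-action, and let
$\cW_0\subseteq\cW=[\Spec A/G]$ be the closed substack defined by an invariant
ideal $\fm$. Let $h\colon\cW\to\cX$ be a morphism to an algebraic stack with
separated diagonal. If $h|_{\cW_0}$ is representable, then $h$ is representable
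on an open neighborhood of $\cW_0$.
\end{proposition}

\begin{proof}
Put $W=\Spec A$ and let $Z\to W$ be the pull-back of the relative inertia of
$h$. Its points are the pairs $(g,y)\in G\times W$ such that $gy=y$ and $g$
induces the identity of $h(y)$. Since $\cX$ has separated diagonal, $Z$ is a
closed subgroup scheme of $G\times W$. It is stable under the action
$\gamma\cdot(g,y)=(\gamma g\gamma^{-1},\gamma y)$ of $G$, and it is trivial over
$V(\fm)$. We must show that it is trivial near $V(\fm)$.

The conormal sheaf of the unit section of $Z$ is coherent and vanishes on
$V(\fm)$, so it is zero after shrinking. Then $Z\to W$ is unramified. Its fibers
are therefore finite groups and its unit section is open. The complement
$Z'=\Spec C$ of the unit section is a $G$-stable closed subscheme of
$G\times W$ with $\fm C=C$. It suffices to show that the closure of the image
of $Z'$ in $W$ does not meet $V(\fm)$.

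Write $1=\sum a_k\phi_k$ in $C$, with $a_k\in\fm$ and $\phi_k\in\ZZ[G]$. The
$\phi_k$ lie in a lattice $(M,\rho)$ inside the right regular representation.
They are matrix coefficients of $M$, that is, $\phi_k(g)=\tr(\rho(g)e_k)$ for
some $e_k\in\End(M)$. Hence $1$ is in the image of the equivariant $A$-linear
map
\[
\fm\otimes\End(M)\to C,\qquad
\theta\mapsto\bigl((g,y)\mapsto\tr(\rho(g)\theta(y))\bigr).
\]
As the action is good, $1$ is the image of an invariant $\theta$. Invariance
means that $\theta(\gamma y)=\rho(\gamma)\theta(y)\rho(\gamma)^{-1}$. So for
every point $(g,y)$ of $Z'$, the matrices $\rho(g)$ and $\theta(y)$ commute and
\begin{equation}\label{E:trace}
\tr(\rho(g)\theta(y))=1.
\end{equation}

Suppose that the closure of the image of $Z'$ meets $V(\fm)$. Then some point
of the image specializes into $V(\fm)$. We can thus find an algebraically
closed field $\Omega$, a point $(g,y)\in Z'(\Omega)$ and a valuation of $\Omega$
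that is positive on the image of $\fm$ under $y\colon A\to\Omega$. The element
$g$ has finite order $r$, so
\[
(\rho(g)\theta(y))^r=\theta(y)^r.
\]
The entries of this matrix have positive valuation, hence so do its
eigenvalues. It follows that the eigenvalues of $\rho(g)\theta(y)$ have positive
valuation, and so does their sum. This contradicts \eqref{E:trace}.
\end{proof}

\subsection{Proof of the local structure theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We postpone the assertion on affine diagonals to Step 3.

\textbf{Step 1: Reduction to Setup~\ref{Setup}.}
We may replace $\cX$ by any representable \'etale $\cX$-stack that is an
isomorphism over $\cG_x$. The point $s$ has an affine \'etale neighborhood with
a single point over $s$ and trivial residue field extension
\cite[Tag~0BBP]{Stacks}, so we may assume that $S$ is affine. As
$\kappa(x)/\kappa(s)$ is finite, $\cG_x\to\cX_s$ is of finite type, so $x$ is
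locally closed in $\cX_s$. After passing to an open substack, $\cX$ is of finite
presentation over $S$ and $\cG_x$ is a closed substack of $\cX_s$.

It now suffices to construct the cartesian square. Indeed, $\cW_0$ is then a
reduced closed substack of $\cW_s$ with a single point $w$, and so it is the
residual gerbe at $w$.

A solution over $\Spec\oh_{S,s}$ is of finite presentation and spreads out to
an affine open neighborhood of $s$. We may thus assume that $S=\Spec\Lambda$ is
local with closed point $s$. Write $\Lambda$ as a filtered colimit, along local
homomorphisms, of local rings $\Lambda_\alpha$ essentially of finite type over
$\ZZ$. Then $\kappa(s)$ is the colimit of their residue fields $k_\alpha$. For
large $\alpha$, the stack $\cX$ descends to a stack $\cX_\alpha$ of finite
presentation over $\Lambda_\alpha$. We may assume that $\cX_\alpha$ has affine
stabilizers, by (F2), and that it has separated diagonal if $\cX$ does. The
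morphisms $\cW_0\to\cG_x\hookrightarrow\cX_s$ of finitely presented
$\kappa(s)$-stacks descend to
\[
\cW_{0,\alpha}\to\cG_\alpha\hookrightarrow\cX_\alpha\otimes k_\alpha,
\]
where the second is a closed immersion and the first is smooth, and is \'etale
or representable if $h_0$ is. The stacks $\cW_{0,\alpha}$ and $\cG_\alpha$ are
reduced and have one point, since this holds after the field extension
$\kappa(s)/k_\alpha$. Hence they are gerbes over fields, and $\cG_\alpha$ is the
residual gerbe of a closed point. The stabilizer of $\cW_{0,\alpha}$ is linearly
reductive, as this too can be checked after a field extension. A solution for
these data pulls back along $\Lambda_\alpha\to\Lambda$ to a solution for $\cX$.
So we may assume that we are in Setup~\ref{Setup}.

\textbf{Step 2: Construction of the chart.}
Proposition~\ref{P:algebraization} gives a smooth morphism
$h\colon\cW=[\Spec A/G]\to\cX$ whose base change to $\cG_x$ is $h_0$, where the
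action on $A$ is good. If $h_0$ is \'etale, then the open locus where $h$ is
\'etale contains $\cW_0$, so $h$ is \'etale after shrinking. If $h_0$ is
representable and $\cX$ has separated diagonal, then $h$ is representable after
shrinking, by Proposition~\ref{P:representable}.

It remains to replace $G$ by $\GL_n$. The scheme $\GL_n/T$ is affine, since it
parametrizes $n$-tuples of orthogonal idempotent matrices of rank one. So is its
quotient by the free action of $\Sigma_n$. Hence $\cW\to BG\to B\GL_n$ is
affine, and $\cW$ is the quotient of an affine scheme by $\GL_n$.

\textbf{Step 3: Affine diagonals.}
Return to the original stack $\cX$, and suppose that its diagonal is affine and
that $h_0$ is representable. Steps 1 and 2 give a representable morphism
$h\colon\cW=[\Spec A/\GL_n]\to\cX$. For an affine scheme $V$ over $\cX$, the
algebraic space $\cW\times_\cX V$ is the quotient of the affine scheme
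$\Spec A\times_\cX V$ by $\GL_n$. It is affine by (F3). Therefore $h$ is affine.
\end{proof}

\end{document}
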